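\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\q}{{\bf q}}
\newcommand{\rr}{{\bf r}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Exact bounds on the gap and the dispersion\\
in the frustrated Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For the $J_1$-$J_2$ model with any spin and $|J_2|\le J_1/2$, we prove that
the lower edge $E(\q)$ of the excitation spectrum obeys a concavity law:
$E(\q)\sin q_x$ is concave in $\cos q_x$.
In a magnetically disordered phase we obtain lower bounds on the gap $\Delta$
in terms of the correlation length $\xi$.
Where the gap closes, $\Delta\xi$ is confined between two critical velocities.
If they have a common value $c>0$ and the gap is at the N\'eel vector, the
relations $\Delta=c/\xi$ and $E=(\Delta^2+c^2q^2)^{1/2}$ are asymptotically
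exact.
\end{abstract}
\maketitle

Frustration can melt the order of a two-dimensional antiferromagnet.
What is known about the excitations of the disordered state comes almost
entirely from approximate theories and finite lattices.
The usual testing ground is the $J_1$-$J_2$ model on the square lattice,
\begin{equation}\label{H}
H=\sum_{\rm NN}{\bf S}_\rr\cdot{\bf S}_{\rr'}
 +\alpha\sum_{\rm NNN}{\bf S}_\rr\cdot{\bf S}_{\rr'} .
\end{equation}
Energies are in units of $J_1$, $\alpha=J_2/J_1$, and the spin $S$ is arbitrary.

Dotsenko and Sushkov \cite{DS} assumed that for $S=\frac12$ the N\'eel order
disappears continuously at some $\alpha_c$.
Beyond that point, Takahashi's modified spin wave theory \cite{Tak} gave them
\begin{equation}\label{MSW}
E(\q)=(\Delta^2+c^2q^2)^{1/2},\qquad \Delta\propto1/\xi ,
\end{equation}
with $\Delta\approx3.3(\alpha-\alpha_c)$.
Here $\q$ is a small deviation from the N\'eel vector $(\pi,\pi)$.
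The transition has also been treated by the $1/N$ expansion of the
$\sigma$-model \cite{CSY} and as a deconfined critical point \cite{DQC}.
Both start from a Lorentz invariant field theory, so that Eq.~(\ref{MSW}) is
built in.
Numerical work has variously found a gapped liquid \cite{JYB}, a gapless
liquid \cite{gapless}, and a direct transition to a valence bond
solid \cite{QQ}.

Exact results are few.
N\'eel order for $S=\frac12$, $\alpha=0$ has only just been
proved \cite{Chadha}.
For $0\le\alpha\le\frac12$ the model has long been known to be reflection
positive \cite{RP}.
Zhang and Paul \cite{ZP} recently deduced that the equal-time structure factor
is monotonic, and analytic at generic momenta.
With assumptions about the continuum limit, they also excluded the usual Dirac
spin liquids and restricted the momenta of scaling fields.
As for the gap, the clustering theorem \cite{cluster} gives
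$\Delta\le{\rm const}/\xi$ at large $\xi$, and there is a momentum resolved
version \cite{Zauner}.
These are upper bounds on excitation energies.
A converse holds for harmonic lattices \cite{CE}, but is false for general spin
systems.

Below we take $|\alpha|\le\frac12$ and make no approximation.
We show that in every phase the edge of the spectrum obeys the concavity law
(\ref{concave}).
For a disordered phase we find lower bounds on the gap, Eqs.~(\ref{gap1}) and
(\ref{gap2}).
Near a point where the gap closes, both relations (\ref{MSW}) are replaced by
two-sided bounds, Eqs.~(\ref{sandwich}) and (\ref{shell}).
Neither quasiparticles nor a field theory are assumed.
The nearest analogue we know is the theorem of Borchers and Buchholz \cite{BB}
that strict relativistic locality makes the edge of the spectrum Lorentz
invariant.
A lattice has no strict light cone, and reflection positivity will take its
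place.

We first define the quantities involved.
Average over the ground states on an $L\times L$ torus with $L$ even, and let
$\langle\cdots\rangle$ be any limit of these averages as $L\to\infty$.
This state has all the lattice and spin symmetries.
In its Hilbert space, $H\ge0$ denotes the energy above the ground state.
For a local operator $A$, let $A_\rr$ be its translate by $\rr=(x,y)$,
multiplied by $(-1)^{x+y}$.
The spectral theorem gives a positive measure $\mu_A$ with
\begin{equation}\label{mu}
\langle A_\rr^\dagger e^{-\tau H}A\rangle
=\int e^{-\tau\epsilon+i\q\cdot\rr}\,\mu_A(d\epsilon,d\q),\qquad\tau\ge0 .
\end{equation}
For $A=S^z_0$ we write $N_\rr$ and $\mu$.
Thus $\mu$ is the dynamical structure factor, which is even in $q_x$ and in
$q_y$. The edge, the spin gap and the correlation length are
\begin{equation}\label{defs}
\begin{gathered}
E(\q)=\min\{\epsilon:(\epsilon,\q)\in\operatorname{supp}\mu\},\qquad
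\Delta=\min_\q E(\q),\\
e^{-1/\xi}=\limsup_{x\to\infty}|\langle N_{(x,0)}N_0\rangle|^{1/x}.
\end{gathered}
\end{equation}
The minimum of an empty set is $+\infty$.

There is a second spectral representation, in which $x$ plays the part of time.
It comes from the standard construction \cite{DLS,OS}, which we need at unequal
times.
Let $\Theta$ be time reversal combined with reflection in the line $x=\frac12$.
It is antilinear and multiplicative, and
$\Theta{\bf S}_{(x,y)}=-{\bf S}_{(1-x,y)}$.
The bonds crossing this line contribute
$-\sum_{yy'}J_{yy'}{\bf S}_{(0,y)}\cdot\Theta{\bf S}_{(0,y')}$.
The real symmetric matrix $J$ has eigenvalues $1+2\alpha\cos k\ge0$, so it has
a real square root.
The other cut of the torus is treated in the same way, and therefore
\begin{equation}\label{split}
H=H_{\rm L}+\Theta H_{\rm L}-\sum_aC_a\,\Theta C_a ,
\end{equation}
where $H_{\rm L}$ and $C_a$ act on the left half.

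For operators $A,B$ in the left half, define the form
$(A,\tau|B,\tau')=\langle{\rm T}\,(\Theta A)(\tau)B(\tau')\rangle$,
where T orders imaginary times.
On the torus at inverse temperature $\beta$, expand it in the last term of
Eq.~(\ref{split}).
The series converges, and each trace factorizes over the two halves.
Up to a positive normalization the result is
\[
\sum_n\sum_{a_1\dots a_n}\int_{0<s_1<\dots<s_n<\beta}
\overline{X(A,\tau)}\,X(B,\tau')\,d^ns ,
\]
where $X(B,\tau)={\rm Tr}_{\rm L}[e^{-\beta H_{\rm L}}\,{\rm T}\,
B(\tau)C_{a_1}(s_1)\cdots C_{a_n}(s_n)]$ and the operators evolve with
$H_{\rm L}$.
Hence the form is positive semidefinite.
This survives the limits $\beta\to\infty$ and then $L\to\infty$.
(Real-time correlators converge by the Lieb-Robinson bound \cite{LR}, so their
spectral measures on $[0,\infty)$ converge weakly.)

We obtain a Hilbert space spanned by vectors $|A,\tau)$ of norm at most $\|A\|$.
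Time shifts act on it as a continuous unitary group.
The map $A\to A_{(0,1)}$ is a unitary $U$, and $A\to A_{(-1,0)}$ is a symmetric
operator $W$. All of these commute.
For a finite combination $\psi$ of the vectors, $\|W^n\psi\|$ is bounded in $n$.
Iterating $\|W\psi\|^2\le\|\psi\|\,\|W^2\psi\|$ then gives $\|W\|\le1$.
Since $\Theta N_{(1-x,y)}=N_{(x,y)}$, the joint spectral measure $\nu\ge0$ of
the vector $|N_0,0)$ satisfies
\begin{equation}\label{nu}
\langle N_\rr e^{-|\tau|H}N_0\rangle
=\int\lambda^{x-1}e^{i\omega\tau+iq_yy}\,\nu(d\lambda,d\omega,dq_y),
\qquad x\ge1,
\end{equation}
with $-1\le\lambda\le1$.
The edge of this second measure is defined by
\[
\kappa(\omega,q_y)=
\min\{-\ln|\lambda|:(\lambda,\omega,q_y)\in\operatorname{supp}\nu\}.
\]
It is the spatial decay rate of the susceptibility at imaginary frequency
$i\omega$.
Taking $x$ odd and $y=\tau=0$ in Eq.~(\ref{nu}) shows that $\inf\kappa=1/\xi$.

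The two representations will be combined through the following lemma.
{\em Let $\rho(d\epsilon,du)$ be a positive measure on
$[0,\infty)\times\mathbb R$.
Suppose that for every $\tau\ge0$ one has
$\int_\epsilon e^{-\tau\epsilon}\rho(d\epsilon,du)=F(\tau,u)\,du$, where $F$ is
holomorphic in the strip $|\im u|<\pi/2$ and
\begin{equation}\label{hyp}
|F(\tau,u)|\le M\,e^{n|\re u|}\,(\cos\im u)^{-n},
\end{equation}
with $M$ and the integer $n$ independent of $\tau$.
Let $\epsilon_*(u)=\min\{\epsilon:(\epsilon,u)\in\operatorname{supp}\rho\}$.
Then $\epsilon_*(u)/\cosh u$ is a concave function of $\tanh u$.}

The proof has three steps.
The first is a case of the flat tube theorem \cite{OS,AR}, with the growth
estimate that we need.
Write $\rho=F(0,u)\rho_u(d\epsilon)\,du$ with probability measures $\rho_u$.
For real $u$, the function $F(0,u)\int e^{-\tau\epsilon}\rho_u(d\epsilon)$ is
holomorphic in $\re\tau>0$ and bounded there by $F(0,u)$.
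For each $\tau>0$ it equals $F(\tau,u)$ for almost all $u$.
Let $\hat g(p,p')$ be the Fourier transform of
\[
g(\sigma,u)=e^{-\sigma^2-u^2}F(e^\sigma,u).
\]
Moving the $\sigma$ contour towards $|\im\sigma|=\pi/2$ gives
$|\hat g|\le Ce^{-\pi|p|/2}$.
Moving instead the $u$ contour to $|\im u|=\pi/2-(1+|p'|)^{-1}$ gives
$|\hat g|\le C(1+|p'|)^ne^{-\pi|p'|/2}$.
We use whichever bound belongs to the larger of $|p|$ and $|p'|$.
The inverse transform then continues $g$ holomorphically to the region
\[
\delta\equiv\pi/2-|\im\sigma|-|\im u|>0,
\qquad\text{with}\qquad |g|\le C\delta^{-n-2}.
\]
The continuation agrees with $g$ at all real points, because $F$ is continuous
in $u$ and weakly continuous in $\tau$.

Now put $a=e^{\sigma+u}$ and $b=e^{\sigma-u}$, so that
$\delta=\pi/2-\max(|\arg a|,|\arg b|)$.
In the tube ${\cal T}=\{\re a>1,\ \re b>1\}$ we have $\delta\ge1/|ab|$.
Consequently $\Phi(a,b)=(ab)^{-n-2}g$ is bounded and holomorphic in $\cal T$.
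With $w(u)=(e^u,e^{-u})$, its values at real points are
\begin{equation}\label{Phi}
\Phi\bigl(\tau w(u)\bigr)=\tau^{-2n-4}e^{-\ln^2\tau-u^2}F(\tau,u).
\end{equation}

In the second step we extend the decay of $\Phi$ from real to complex points.
Fix $u_1$ and a real number $\epsilon_1<\epsilon_*(u_1)$, and let $w_1=w(u_1)$.
The support of $\rho$ is closed, so
$F(\tau,u)\le F(0,u)e^{-\epsilon'\tau}$ for some $\epsilon'>\epsilon_1$ and all
$u$ near $u_1$.
For real $P\in{\cal T}$ and $z\to+\infty$ we have $P+zw_1=\tau w(u)$ with
$u\to u_1$ and $\tau/z\to1$.
Thus $e^{\epsilon_1z}\Phi(P+zw_1)$ is bounded on the positive real axis.
It is also bounded on the imaginary axis and is of exponential type.
By the Phragm\'en-Lindel\"of theorem, applied in each quadrant, it is bounded
for $\re z\ge0$. Consider
\[
K(P,s)=\int_{-i\infty}^{i\infty}\frac{dz}{2\pi i}\,
\frac{e^{sz}\,\Phi(P+zw_1)}{(1+z)^2},\qquad P\in{\cal T},\quad s\in\mathbb R .
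\]
This function is uniformly bounded and holomorphic in $P$.
For $s<\epsilon_1$ and real $P$ it vanishes, as one sees by closing the contour
to the right.
It therefore vanishes for $s<\epsilon_1$ and all $P\in{\cal T}$.
Laplace inversion gives
$\Phi(P+zw_1)=(1+z)^2\int_{\epsilon_1}^\infty K(P,s)e^{-sz}ds$, whence
\begin{equation}\label{decay}
|\Phi(P+zw_1)|\le Cz\,e^{-\epsilon_1z}
\qquad\text{for all }P\in{\cal T},\ z\ge1 .
\end{equation}

The third step is an interpolation.
Take also $u_2>u_1$, $\epsilon_2<\epsilon_*(u_2)$ and $w_2=w(u_2)$.
Let $\Lambda$ be the linear form with $\Lambda(w_i)=\epsilon_i$, and put
$P_0=(2,2)$ and $w_\theta=\theta w_1+(1-\theta)w_2$.
For fixed $z\ge1$, the function $\Phi(P_0+zw_\theta)$ is bounded and
holomorphic in the strip $0\le\re\theta\le1$.
Equation (\ref{decay}) and its counterpart for $w_2$ apply on the two edges.
The three lines theorem gives
\[
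|\Phi(P_0+zw_\theta)|\le Cz\,e^{-z\Lambda(w_\theta)},\qquad0\le\theta\le1 .
\]
For $u$ in a compact part of $(u_1,u_2)$ and large $\tau$, the point
$\tau w(u)$ is of the form $P_0+zw_\theta$.
By Eq.~(\ref{Phi}),
$F(\tau,u)\le\exp[-\tau\Lambda(w(u))+O(\ln^2\tau)]$ uniformly in such $u$.
Since $\rho$ is positive, any weight below the curve $\epsilon=\Lambda(w(u))$
would violate this bound.
Hence $\epsilon_*(u)\ge\Lambda(w(u))$ on $(u_1,u_2)$.
The ratio $\Lambda(w(u))/\cosh u$ is an affine function of $\tanh u$.
Letting $\epsilon_i\to\epsilon_*(u_i)$ proves the lemma.

We now return to the spin model.
Let $A$ act on the columns $-\ell<x\le0$, and define $B$ by
$\Theta B=A^\dagger_{(\ell,0)}$.
For $x\ge\ell$, the left side of Eq.~(\ref{mu}) is the scalar product of
$W^{x-\ell}U^y|B,\tau)$ with $|A,0)$.
By uniqueness of Fourier coefficients in $y$, we may restrict $q_y$ to an open
interval $I$ in both representations:
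\[
G_x(\tau)\equiv\int_{q_y\in I}e^{-\tau\epsilon+iq_xx}\,d\mu_A
=\int_{-1}^1\lambda^{x-\ell}\,\nu_\tau(d\lambda),\qquad x\ge\ell .
\]
Here $\nu_\tau$ is a complex measure of total variation at most $\|A\|^2$.
Also $G_{-x}=\overline{G_x}$ and $|G_x|\le\|A\|^2$ for all $x$.
Abel summation shows that on $0<q_x<\pi$ the measure with Fourier coefficients
$G_x$ has the density
\begin{equation}\label{density}
\frac1{2\pi}\Biggl[\,\sum_{|x|<\ell}G_xe^{-iq_xx}
+\int\frac{e^{-iq_x\ell}\,\nu_\tau(d\lambda)}{1-\lambda e^{-iq_x}}
+\int\frac{e^{iq_x\ell}\,\overline{\nu_\tau}(d\lambda)}{1-\lambda e^{iq_x}}
\Biggr].
\end{equation}
Set $t=\tan(q_x/2)$ and $D^\pm_\lambda=1-\lambda\pm it(1+\lambda)$. Then
\[
e^{iq_x}=\frac{D_0^+}{D_0^-},\qquad
1-\lambda e^{\mp iq_x}=\frac{D^\pm_\lambda}{D^\pm_0},\qquad
dq_x=\frac{2\,dt}{D_0^+D_0^-}.
\]
So condition (\ref{hyp}) only requires a lower bound on $|D^\pm_\lambda|$ that
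is uniform in $\lambda$.

Choose first $t=e^u$.
Taking the imaginary parts of $D_\lambda^\pm$ and of $D_\lambda^\pm/(it)$, we
find
\[
|D^\pm_\lambda|\ge\max\{1-\lambda,\ (1+\lambda)|t|\}\cos\im u
\ge e^{-|\re u|}\cos\im u .
\]
The lemma therefore applies to $\mu_A$ integrated over $q_y\in I$, with
$1/\cosh u=\sin q_x$ and $\tanh u=-\cos q_x$.
For $A=N_0$ and $q_y\in I$, the edge of this integrated measure lies between
$\min_{q_y'\in\bar I}E(q_x,q_y')$ and $E(\q)$.
Since the support of $\mu$ is closed, it tends to $E(\q)$ as $I$ shrinks to
$q_y$.
Concavity is preserved in the limit, and for every $q_y$ we conclude that
\begin{equation}\label{concave}
E(\q)\sin q_x\ \text{ is a concave function of }\cos q_x,\qquad0<q_x<\pi .
\end{equation}
The same holds with $x$ and $y$ exchanged.

Equation (\ref{concave}) is also true for the edge of the entire
energy-momentum spectrum, singlets included.
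Indeed, that spectrum is the closure of the union of the supports of all
$\mu_A$.
At fixed $I$ the infimum over $A$ of our concave functions is concave.
It is thus continuous, and is not changed by taking the closure.
We then shrink $I$ as before.

A nonnegative concave function that vanishes at an interior point vanishes
identically.
It follows that an isolated zero of the edge, in the spin channel or in the
full spectrum, can occur only at the four points with $q_x,q_y\in\{0,\pi\}$.

In a disordered phase more can be said about the spin excitations.
Call $\kappa_0>0$ {\em admissible} at $q_y$ if
$\kappa(\omega,q_y')\ge\kappa_0$ for all $\omega$ and all $q_y'$ near $q_y$.
When $\xi$ is finite, $1/\xi$ is admissible everywhere.
For $A=N_0$ and small $I$, the measure $\nu_\tau$ is then confined to
$|\lambda|\le e^{-\kappa_0}$, so Eq.~(\ref{density}) holds for all $q_x$.
We now choose $t=t_0\sinh u$ with $t_0=\tanh(\kappa_0/2)$.
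For real $\eta$ and $u=s+i\phi$,
\[
|\cosh\eta\mp i\sinh u|^2
=[\cosh(s+\eta)\pm\sin\phi]\,[\cosh(s-\eta)\pm\sin\phi].
\]
Since $1-|\sin\phi|\ge\frac12\cos^2\phi$ and
$\cosh(s+\eta)\cosh(s-\eta)\ge\cosh^2\eta$, this implies
\begin{equation}\label{est}
|\cosh\eta\pm i\sinh u|\ge\tfrac12\cosh\eta\,\cos^2\phi .
\end{equation}
For $\lambda\le e^{-\kappa_0}$ we may put
$\cosh\eta=(1-\lambda)/[t_0(1+\lambda)]$, and we obtain
$|D_\lambda^\pm|\ge\frac12(1-e^{-\kappa_0})\cos^2\phi$.
The lemma applies again.
This time the concave function is even, so it cannot increase away from $u=0$.
Shrinking $I$, we find that
\begin{equation}\label{monoE}
\frac{E(\q)}{[\tan^2(q_x/2)+\tanh^2(\kappa_0/2)]^{1/2}}
\quad\text{is nonincreasing on }0\le q_x<\pi .
\end{equation}
A shift of $q_x$ by $\pi$ amounts to $\lambda\to-\lambda$, so $E(\q)$ may be
replaced here by $E(\pi-q_x,q_y)$.

Two lower bounds on the gap follow. Put $t_\xi=\tanh(1/2\xi)$.
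Equation (\ref{monoE}) gives
\[
E(q_x,0)\le E(0)\,[1+\tan^2(q_x/2)/t_\xi^2]^{1/2}.
\]
Thus, if the gap is at the N\'eel vector and $E^2=\Delta^2+c^2q^2+o(q^2)$ near
it, then
\begin{equation}\label{gap1}
\Delta\ge2c\tanh\frac1{2\xi}
\end{equation}
at any distance from the transition.
For large $\xi$ the right side is the relativistic value $c/\xi$.

The second bound needs no information about the position or shape of the
minimum. For $0<q\le\pi/2$, let
\[
{\cal E}(q)=\min_{q_y}\min\{E(q,q_y),\,E(\pi-q,q_y)\}.
\]
We use Eq.~(\ref{monoE}) when $q_x$ is within $q$ of $0$ or $\pi$, and
Eq.~(\ref{concave}) in between. The result is
\begin{equation}\label{gap2}
\Delta\ge{\cal E}(q)\,
\min\biggl\{\sin q,\ \frac{t_\xi}{[t_\xi^2+\tan^2(q/2)]^{1/2}}\biggr\}.
\end{equation}
In particular $\Delta\ge2^{-1/2}{\cal E}(\pi/2)\tanh(1/2\xi)$.
This is a converse of the clustering theorem.
If spin correlations decay exponentially and the edge is positive on the single
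line $q_x=\pi/2$, there is a spin gap in the whole zone.

To bound $\Delta\xi$ from above with a matching constant, we exchange the roles
of space and time.
Call $\Delta_0>0$ admissible at $q_y$ if $E(q_x,q_y')\ge\Delta_0$ for all $q_x$
and all $q_y'$ near $q_y$.
The Fourier transform of Eq.~(\ref{nu}) in $\tau$ reads
\begin{equation}\label{cross}
\int_{\lambda,\ q_y\in I}\lambda^{x-1}\nu(d\lambda,d\omega,dq_y)
=\frac{d\omega}\pi\int_{q_y\in I}
\frac{\epsilon\cos q_xx}{\epsilon^2+\omega^2}\,d\mu ,\qquad x\ge1 .
\end{equation}
(Weight at $\epsilon=0$, if present, adds a term at $\omega=0$.)
In particular, $\nu$ is even in $\omega$.
We apply the lemma to $\nu$, with $1-\lambda^2$ as the energy and with
$\omega=\Delta_0\sinh u$.
Put $\cosh\eta=\epsilon/\Delta_0$ in Eq.~(\ref{est}).
For small $I$, the density (\ref{cross}) with respect to $du$ is then
holomorphic in the strip, and bounded by $C|\cosh u|/\cos^4\phi$ for every $x$.
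The same bound holds for $F(\tau,u)$, because
\[
e^{-\tau(1-\lambda^2)}=e^{-\tau}\sum_{k\ge0}\frac{\tau^k}{k!}\,\lambda^{2k}
\]
is an average of powers of $\lambda$.
Arguing as for Eq.~(\ref{monoE}), we find that
\begin{equation}\label{monoK}
\frac{1-e^{-2\kappa(\omega,q_y)}}{(\omega^2+\Delta_0^2)^{1/2}}
\quad\text{is nonincreasing in }|\omega| .
\end{equation}
If $\nu$ vanishes near $q_y$, the statement is trivial.

Large frequencies are controlled by the usual clustering
argument \cite{cluster}.
The Lieb-Robinson bound \cite{LR} states that at real time $s$,
$\|[N_{(x,0)}(s),N_0]\|\le C\min(1,e^{v|s|-x})$, where $C$ and $v$ depend only
on $S$.
Let $I$ be the whole circle in Eq.~(\ref{cross}), and insert
$\epsilon/(\epsilon^2+\omega^2)=\int_0^\infty e^{-|\omega|s}\sin\epsilon s\,ds$.
The integral over $\mu$ becomes $i/2$ times the average of the commutator.
The density is therefore at most
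$C(x+|\omega|^{-1})e^{-x\min(1,|\omega|/v)}$.
For odd $x$ the integrand on the left is nonnegative, and so
\begin{equation}\label{high}
\kappa(\omega,q_y)\ge\min(1,|\omega|/v).
\end{equation}

We can now treat the vicinity of a transition.
Consider any sequence of gapped states, at fixed $S$ and with
$|\alpha_j|\le\frac12$, along which $\Delta\to0$. Define two velocities by
\begin{equation}\label{vel}
c_-=\limsup_{q\to0^+}\,\liminf_{j\to\infty}\frac{{\cal E}(q)}q,\qquad
\frac1{c_+}=\limsup_{\omega\to0^+}\,\liminf_{j\to\infty}\,
\min_{q_y}\frac{\kappa(\omega,q_y)}\omega .
\end{equation}
The limit $j\to\infty$ is taken first, so both refer to critical scales, far
above the gap.
The first is the smallest slope of the critical spectrum.
The second describes the decay $e^{-\omega x/c_+}$ of the critical
susceptibility.
By Eq.~(\ref{high}), $c_+\le v$.

Fix $0<c'<c_-$ (when $c_->0$) and $c''>c_+$.
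For large $j$, small $q_x$, and small admissible $\kappa_0$ and $\Delta_0$, we
claim that
\begin{align}
E(\q)&\ge c'\,(q_x^2+\kappa_0^2)^{1/2},\label{ruleA}\\
\kappa(\omega,q_y)&\ge\Delta_0/c''\quad\text{for all }\omega.\label{ruleB}
\end{align}
The required smallness does not depend on $j$ or $q_y$.
To prove Eq.~(\ref{ruleA}), fix $q$ with
$\liminf_j{\cal E}(q)>2c'\tan(q/2)$, and compare $|q_x|$ with $q$ in
Eq.~(\ref{monoE}).
To prove Eq.~(\ref{ruleB}), fix $\omega_0>0$ with
$\liminf_j\min_{q_y}[1-e^{-2\kappa(\omega_0,q_y)}]>2\omega_0/c''$.
For $|\omega|\le\omega_0$ use Eq.~(\ref{monoK}) and
$2\kappa\ge1-e^{-2\kappa}$.
For $|\omega|>\omega_0$ use Eq.~(\ref{high}).

With $\Delta_0=\Delta$, Eq.~(\ref{ruleB}) gives $\Delta\xi\le c''$.
If $c_->0$, take the same fixed $q$ in Eq.~(\ref{gap2}).
Then $\Delta\to0$ forces $\xi\to\infty$, and $\Delta\xi\ge c'$ for large $j$.
We have thus proved
\begin{equation}\label{sandwich}
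c_-\le\liminf_{j\to\infty}\Delta\xi\le\limsup_{j\to\infty}\Delta\xi\le c_+ .
\end{equation}
Whenever $c_->0$, the dynamical critical exponent is exactly $1$.

The dispersion can be determined in the same way.
Suppose that $c_->0$ and that the gap is at the N\'eel vector, $E(0)=\Delta$.
Let $\q\to0$ in any manner along the sequence, and put
$R=(q_y^2+\xi^{-2})^{1/2}$.
We apply Eq.~(\ref{ruleA}) with $x$ and $y$ exchanged and $\kappa_0=1/\xi$.
It shows that every $\Delta_0<c'R$ is admissible at $q_y$.
By Eq.~(\ref{ruleB}), $\kappa_0=\gamma R$ is then admissible for any fixed
$0<\gamma<c'/c''$.
Note that $\gamma<1$.
A second use of Eq.~(\ref{ruleA}) gives
\[
E(\q)\ge c'(q_x^2+\gamma^2R^2)^{1/2}\ge\gamma c'\,(|\q|^2+\xi^{-2})^{1/2}.
\]
In the other direction, Eq.~(\ref{monoE}) along each of the two axes gives, up
to factors $1+o(1)$,
\[
E(\q)\le E(0,q_y)\,\frac{(q_x^2+\gamma^2R^2)^{1/2}}{\gamma R},\qquad
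E(0,q_y)\le\Delta\xi R .
\]
We combine these bounds with Eq.~(\ref{sandwich}) and let $c'\to c_-$ and
$\gamma\to c_-/c_+$. This yields
\begin{equation}\label{shell}
\frac{c_-^2}{c_+}-o(1)\le\frac{E(\q)}{(|\q|^2+\xi^{-2})^{1/2}}
\le\frac{c_+^2}{c_-}+o(1).
\end{equation}
If the critical point has a single velocity, $c_-=c_+=c$, the bounds meet:
\begin{equation}\label{final}
\Delta=\frac c\xi\,[1+o(1)],\qquad
E(\q)=(\Delta^2+c^2|\q|^2)^{1/2}\,[1+o(1)].
\end{equation}
This holds in every direction and for every value of $|\q|\xi$.
The isotropy of the edge has been derived here, since the definitions
(\ref{vel}) involve only propagation along a lattice axis.

The argument extends to other models.
It used only the finite range of the interaction, the lattice symmetries and the
form (\ref{split}).
It therefore covers the $J$-$Q$ model, which has that form \cite{ZP}, and also
antiferromagnetic chains, where it can be compared with known results.
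For the spin-$\frac12$ chain the edge is $\frac\pi2|\sin q|$ \cite{dCP}, and
$\frac\pi2(1-\cos^2q)$ is indeed concave in $\cos q$.
For the spin-1 chain, the published values $\Delta\approx0.4105$ and
$\xi\approx6.03$ turn Eq.~(\ref{gap1}) into $c\le2.48$, while the published
velocity is $c\approx2.47$ \cite{White}.

Several questions remain open.
We have not proved that the model (\ref{H}) has a spin-gapped phase with
$\alpha\le\frac12$, and some calculations place the end of N\'eel order at
larger $\alpha$ \cite{QQ}, where our argument does not apply.
Nor have we found how $\xi$ depends on $\alpha-\alpha_c$, so the linear law of
Ref.~\cite{DS} is not tested.
The conditions $c_->0$ and $c_-=c_+$ are expected at a Lorentz invariant
critical point, but they are hypotheses wherever we have used them.
Equations (\ref{concave}), (\ref{gap1}), (\ref{gap2}) and (\ref{sandwich}) do
not depend on them.

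In conclusion, reflection positivity constrains the excitation energies of the
frustrated antiferromagnet as well as its static correlations.
It imposes a concavity law on the edge of the spectrum and bounds the gap from
below.
It also reduces the spin wave relations (\ref{MSW}), for a gap closing at the
N\'eel vector, to the equality of two nonzero critical velocities.

\end{document}
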